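\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathsf{W}[1]}
\newcommand{\batchr}{1|B,r_j|\sum w_jU_j}
\newcommand{\batch}{1|B|\sum w_jU_j}
\newcommand{\ph}{\operatorname{ph}}

\title{Single Machine Batch Scheduling with Few Processing Times:\\
Sharp Hardness and Nearly Tight Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $\batchr$ problem, $n$ jobs with release dates are grouped into batches on one machine, every batch requires a setup, and the total weight of tardy jobs is to be minimized.
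Let $\#p$, $\#w$, $\#r$ and $\#d$ count the distinct processing times, weights, release dates and due dates.
Hermelin, Mnich and Omlor proved that the problem is $\W$-hard for parameter $\#p+\#r$ and lies in $\mathsf{XP}$ for parameter $\#p+\#r+\#w$.

We show that hardness needs no weights and only one of the two parameters.
Deciding whether all jobs can be early is $\W$-hard for $\#r$ when $\#p=2$, and $\W$-hard for $\#p$ when $\#r=2$; neither constant can be lowered.
Without release dates, the weighted problem is $\W$-hard for $\#p+\#w$, which answers a question of the same authors.
This completes the classification for all combinations of the four parameters.

We also solve the problem with arbitrary weights in time $n^{O(\#p\cdot\#r)}$, and in time $n^{O(\sqrt{\#r})}$ when $\#p=2$.
Under the Satisfiability Hypothesis of Stearns and Hunt, neither exponent can be improved by a polynomial factor.
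For the first bound this holds in every polynomial regime of $\#p\geq3$ and $\#r\geq2$, so the square root is particular to two processing times.
All results hold with $\#d$ in place of $\#r$.
\end{abstract}

\section{Introduction}
\label{sec:intro}
We study how hard it is to minimize the weight of tardy jobs on a batching machine when the jobs have few different processing times.
We begin with what is known for a machine without batches, then turn to the batching model, and finally state our results.

\subsection{Tardy jobs without batching}
Each of $n$ jobs $j$ has a \emph{processing time} $p_j\geq1$, a \emph{weight} $w_j$, a \emph{release date} $r_j$ and a \emph{due date} $d_j$, all non-negative integers.
One machine processes the jobs without interruption, and no job may start before its release date.
A job is \emph{early} if it completes by its due date, and \emph{tardy} otherwise.
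Minimizing the total weight of the tardy jobs is the problem $1|r_j|\sum w_jU_j$, or $1||\sum w_jU_j$ if all release dates are zero.
We write $\#p$, $\#w$, $\#r$ and $\#d$ for the numbers of distinct processing times, weights, release dates and due dates, and refer to~\cite{Cygan} for parameterized complexity.

The problem is $\mathsf{NP}$-hard with unit weights if $\#r=\#d=2$~\cite{LRB}, and also with unit weights if $\#p=2$~\cite{EW}.
Kaul, Mnich and Molter~\cite{KMM} showed $\W$-hardness for $\#r+\#d$ with unit weights and many processing times.
Heeger and Hermelin~\cite{HH} showed that $1||\sum w_jU_j$ is $\W$-hard for $\#p$, using many weights, and for $\#w$, using many processing times.
The problem becomes tractable once these parameters are combined.

\begin{proposition}[\cite{HKPS,KMM}]
\label{prop:nobatch}
Problem $1||\sum w_jU_j$ is fixed-parameter tractable for $\#p+\#w$.
More generally, $1|r_j|\sum w_jU_j$ is fixed-parameter tractable for $\#p+\#w+\#r$ and for $\#p+\#w+\#d$.
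\end{proposition}

\subsection{Batch scheduling}
In $\batchr$ the input also contains a \emph{setup time} $\Delta\geq0$, and the jobs are partitioned into \emph{batches}.
A batch $B$ starts at a time $S_B\geq\max_{j\in B}r_j$ and occupies the machine until $C_B=S_B+\Delta+\sum_{j\in B}p_j$.
All its jobs complete at time $C_B$.
Setting $\Delta=0$ gives back the model above.
The variant $\batch$ without release dates is due to Hochbaum and Landy~\cite{HL}.
Two special cases are easy.

\begin{proposition}[\cite{Baptiste,HL}]
\label{prop:easy}
Problem $\batchr$ has a polynomial-time algorithm if $\#p=1$, and also if $\#r=\#w=1$.
\end{proposition}

Our starting point is the multivariate analysis of Hermelin, Mnich and Omlor.

\begin{proposition}[\cite{HMO}]
\label{prop:hmo}
Problem $\batchr$ is $\W$-hard for $\#p+\#r$, lies in $\mathsf{XP}$ for $\#p+\#r+\#w$, and is fixed-parameter tractable for $\#p+\#r+\#d$.
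Problem $\batch$ can be solved in time $n^{O(\#p)}$ and in time $n^{O(\#w)}$.
\end{proposition}

They also observed that reversing time exchanges release dates and due dates.
Therefore every statement about $\#r$, above and below, has a counterpart for $\#d$.

The $\W$-hardness in Proposition~\ref{prop:hmo} now also follows from~\cite{HH}, with $\#r=1$ and $\Delta=0$.
Both proofs use an unbounded number of weights, and neither tells us whether Proposition~\ref{prop:nobatch} survives the introduction of batches.
For $\batch$ and parameter $\#p+\#w$, this question is asked explicitly in~\cite{HMO}.

\subsection{Our contributions}
Call an instance \emph{feasible} if it has a schedule in which every job is early.
Weights play no role for feasibility, so hardness of feasibility is hardness with $\#w=1$.

\medskip
\noindent\emph{Hardness:}
Our first result shows that Proposition~\ref{prop:nobatch} fails on a batching machine, and that it fails for the smallest possible parameter values.

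\begin{theorem}
\label{thm:hard}
The following problems are $\W$-hard, even for $\Delta=1$:
\begin{itemize}
\item[(i)] feasibility for parameter $\#r$, when $\#p=2$ and all numbers are polynomially bounded;
\item[(ii)] feasibility for parameter $\#p$, when $\#r=2$;
\item[(iii)] $\batch$ for parameter $\#p+\#w$.
\end{itemize}
\end{theorem}

By Proposition~\ref{prop:easy}, the constant $2$ is best possible in (i) and in (ii).
By Proposition~\ref{prop:nobatch}, all three problems are fixed-parameter tractable for $\Delta=0$.

\medskip
\noindent\emph{Algorithms:}
The parameter $\#w$ can be dropped from the $\mathsf{XP}$ result of Proposition~\ref{prop:hmo}, and two processing times allow a much smaller exponent.
In upper bounds, arithmetic on input numbers has unit cost.

\begin{theorem}
\label{thm:alg}
Problem $\batchr$ can be solved in time $n^{O(\#p\cdot\#r)}$.
If $\#p=2$, it can be solved in time $n^{O(\sqrt{\#r})}$, and hence in time $2^{O(\sqrt n\log n)}$.
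\end{theorem}

The last bound applies in particular to the $\mathsf{NP}$-hard problem with two job lengths from~\cite{EW}.
Theorems~\ref{thm:hard} and~\ref{thm:alg} settle all remaining combinations of the four parameters; see Table~\ref{tab:results}.

\medskip
\noindent\emph{The exponents:}
For integers $P,R\geq2$ let
\[
\lambda(P,R)=\begin{cases}\sqrt R&\text{if }P=2,\\ PR/\lceil\log_PR\rceil&\text{if }P\geq3.\end{cases}
\]
This is the exponent of Theorem~\ref{thm:alg} up to a constant factor if $P=2$ or $R\leq P^{O(1)}$, and up to a logarithmic factor otherwise.

\begin{theorem}
\label{thm:sat}
Given a 3-CNF formula with $m$ clauses and integers $P,R\geq2$, one can construct in time $2^{O(m/\lambda(P,R)+(PR)^4)}$ an instance with $\#p\leq P$ and $\#r\leq R$ that is feasible if and only if the formula is satisfiable.
One can also construct in time $2^{O(m/P+P^4)}$ an equivalent instance of the decision version of $\batch$ with $\#p,\#w\leq P$.
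\end{theorem}

Such reductions are traditionally combined with the Exponential Time Hypothesis, as in~\cite{HH}.
A $2^{o(n)}$-time algorithm for 3-SAT has recently been announced~\cite{Sub}, so we do not assume that hypothesis; see Molter~\cite{Molter} for a discussion.
We use the weaker \emph{Satisfiability Hypothesis} of Stearns and Hunt~\cite{SH}: there is no $\varepsilon>0$ such that 3-SAT with $m$ clauses can be decided in time $2^{O(m^{1-\varepsilon})}$.
Let $|I|$ be the encoding length of an instance.

\begin{corollary}
\label{cor:sh}
Assume the Satisfiability Hypothesis, and let $0<\varepsilon<1/2$.
\begin{itemize}
\item[(i)] Feasibility with $\#p=2$ cannot be decided in time $|I|^{O(\#r^{1/2-\varepsilon})}$.
\item[(ii)] Fix rationals $a,b\geq0$ with $a+b>\varepsilon$. No algorithm decides, for all $k$, feasibility of the instances with $\#p\leq3k^a$ and $\#r\leq2k^b$ in time $|I|^{O(k^{a+b-\varepsilon})}$.
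\item[(iii)] Problem $\batch$ cannot be solved in time $|I|^{O((\#p+\#w)^{1-\varepsilon})}$.
\end{itemize}
\end{corollary}

Part (ii) covers three processing times ($a=0$) and two release dates ($b=0$).
It also excludes an exponent $O(\#p+\#r)$, so the product in Theorem~\ref{thm:alg} is necessary.
Part (iii) nearly matches the last two bounds of Proposition~\ref{prop:hmo}.

\begin{table}[t]
\centering
\small
\begin{tabular}{llll}
\toprule
Problem&Parameters&Result&Reference\\
\midrule
$\batch$&$\#p+\#w$&$\W$-hard, $\mathsf{XP}$&Theorem~\ref{thm:hard}, \cite{HMO}\\
\midrule
$\batchr$&$\#p+\#r+\#d$&$\mathsf{FPT}$&\cite{HMO}\\
&$\#p+\#r$, with or without $\#w$&$\W$-hard, $\mathsf{XP}$&Theorems~\ref{thm:hard}, \ref{thm:alg}\\
&$\#p+\#d$, with or without $\#w$&$\W$-hard, $\mathsf{XP}$&Theorems~\ref{thm:hard}, \ref{thm:alg}\\
&$\#r$, for $\#p=2$&$\W$-hard, $n^{O(\sqrt{\#r})}$&Theorems~\ref{thm:hard}, \ref{thm:alg}\\
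&$\#p$, for $\#r=2$&$\W$-hard, $n^{O(\#p)}$&Theorems~\ref{thm:hard}, \ref{thm:alg}\\
&$\#p+\#w$&para-$\mathsf{NP}$-hard&\cite{EW}\\
&$\#w+\#r+\#d$&para-$\mathsf{NP}$-hard&\cite{LRB}\\
\bottomrule
\end{tabular}
\caption{The classification. Each of our hardness results with release dates holds for unit weights, and each of our algorithms allows arbitrary weights.\label{tab:results}}
\end{table}

\medskip
\noindent\emph{Techniques:}
Two observations drive the proofs.
The waiting jobs of one processing time behave like a stack, and two stacks produce a planar structure while three do not.
Moreover, the number of setups that a schedule needs can be made an arbitrary monotone function of the number of waiting jobs.

Several tools are borrowed.
Separator jobs go back to~\cite{LRB}, nested due dates for two job lengths appear in~\cite{EW}, and storing several values in the digits of processing times is central to~\cite{HMO,HH}.
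The connection between stacks, book embeddings and separators is classical~\cite{GKS,Kannan}.
Grouping the variables of a formula and routing their values through a network follows Marx~\cite{Marx}, Alon and Marx~\cite{AM}, and Curticapean et al.~\cite{CDNW}; a logarithmic loss of the kind present in $\lambda$ occurs there too.

We write $[k]=\{1,\dots,k\}$, and $[\![\,\cdot\,]\!]$ is $1$ or $0$ according to whether the enclosed statement holds.

\section{Release dates}
\label{sec:release}
In this section we prove parts (i) and (ii) of Theorem~\ref{thm:hard}.
We first reduce a certain system of inequalities to scheduling.
All our hardness results are obtained by programming this system.

A \emph{probe system} consists of positive integers $P,T,M$, a vector $p=(p^{(1)},\dots,p^{(P)})$ of positive integers, and a set of probes.
We call $c\in[P]$ a \emph{color} and $p^{(c)}$ its \emph{size}.
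A \emph{probe} $e=(c,a,t,g)$ has a color $c$, an \emph{anchor} $a$ and an \emph{end} $t$ with $0\leq a<t\leq T$, and a non-decreasing function $g\colon\Z\to\{-M,\dots,M\}$ that is constant for $y\leq-M$ and for $y\geq M$.
With $N=16PTM^2$ we require:
\begin{itemize}
\item[(P1)] Two probes of the same color have different ends and do not \emph{cross}, i.e., never $a<a'<t<t'$.
\item[(P2)] The size of every probe exceeds $2N$. If two probes have the same end, then one of their sizes is more than $2N$ times the other.
\end{itemize}
A \emph{solution} is a sequence $s_0,\dots,s_T\in\Z^P$ with $s_0=s_T=0$ such that, for all $t\in[T]$,
\begin{equation}
\label{eq:probe}
p\cdot s_t\;\leq\;p\cdot s_{t-1}-\sum_{e=(c,a,t,g)}g(y_e),\qquad\text{where }y_e=s_a[c]-s_{t-1}[c].
\end{equation}
The sum is over the probes with end $t$.
The \emph{norm} of a solution is the largest absolute value of an entry.
Each step increases $p\cdot s_t$ by at most $PM$, and the sequence starts and ends at zero. Hence every solution satisfies
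\begin{equation}
\label{eq:small}
|p\cdot s_t|\leq PTM\leq N.
\end{equation}

\subsection{The construction}
\label{sec:construction}
Let a probe system be given, and set $\Delta=1$.
For a probe $e=(c,a,t,g)$ let $\mu_e=g(M)-g(-M)\leq2M$, and choose thresholds $\theta_1,\dots,\theta_{\mu_e}\in\{-M,\dots,M-1\}$ with
\[
g(y)=g(-M)+|\{i: y>\theta_i\}|\qquad\text{for all }y\in\Z.
\]
Apart from the separators, every job below has a color $c$, processing time $p^{(c)}$, and a \emph{home} in $[T]$.
Let $V_t$ be the total processing time of the jobs with home $t$, and put
\[
b_t=1+\sum_{e=(c,a,t,g)}\bigl(1+\mu_e-g(-M)\bigr),\qquad
\rho_1=0,\qquad\sigma_t=\rho_t+1+p^{(1)},\qquad\rho_{t+1}=\sigma_t+V_t+b_t.
\]
The interval $[\sigma_t,\rho_{t+1}]$ is \emph{window} $t$.
We create the following jobs.
\begin{itemize}
\item For each $t\in[T]$, a \emph{separator} with processing time $p^{(1)}$, release date $\rho_t$ and due date $\sigma_t$.
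\item For each probe $e=(c,a,t,g)$, groups $F_0,\dots,F_{2\mu_e}$ of \emph{test jobs} with color $c$, home $t$ and release date $\rho_t$, where
\[
|F_0|=1,\qquad|F_{2i-1}|=2M+1,\qquad|F_{2i}|=M-\theta_i\qquad(i\in[\mu_e]).
\]
With $f_k=|F_0|+\dots+|F_k|$, the jobs of $F_k$ are due at $\delta_k=\sigma_t+(2M+f_k+1)p^{(c)}-1$.
\item For each probe $e=(c,a,t,g)$, a \emph{block} $J_e$ of jobs with color $c$, release date $\rho_{a+1}$ and due date $\delta_0$.
It consists of $M$ jobs with home $t$ and of the fillers assigned to it next.
\item For each color $c$ and each $u\in[T]$, a set of $3M$ \emph{fillers} with color $c$ and home $u$.
By (P1), the probes $(c,a,t,g)$ with $a<u<t$ are nested.
The fillers join the block of the innermost one.
If there is none, they are \emph{free}, with release date $0$ and due date $\rho_{T+1}$.
\end{itemize}
For each color and home there are at most $4M+1+2M(4M+1)\leq15M^2$ jobs.
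So the instance has at most $N$ jobs, $P$ processing times and $T$ release dates.
It can be built in time polynomial in $N$ and the encoding length of $p$.

For a probe of color $c$ with end $t$ we have $V_t\geq(4M+f_{2\mu_e})p^{(c)}$ and $b_t>-PM>-p^{(c)}$.
Therefore
\begin{equation}
\label{eq:due}
\sigma_t+p^{(c)}<\delta_0<\dots<\delta_{2\mu_e}<\min\{\rho_{t+1},\ \sigma_t+Np^{(c)}\}.
\end{equation}
By (P2), the intervals $(\sigma_t+p^{(c)},\delta_{2\mu_e}]$ of different probes with end $t$ are disjoint.

\subsection{Correctness}
The entry $s_t[c]$ measures how far the schedule is ahead in color $c$ after window $t$.

\begin{lemma}
\label{lem:forward}
If the probe system has a solution of norm at most $M/2$, then the instance is feasible.
\end{lemma}
\begin{proof}
Every separator is a batch of its own, and test jobs go to their home windows.
For $u\in[T]$ and a color $c$, let $a(u)$ be the anchor of the probe of color $c$ with end $u$, or $a(u)=u-1$ if there is no such probe.
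Window $u$ receives $3M+s_u[c]-s_{a(u)}[c]>0$ jobs from the block, or the set of free jobs, that contains the fillers of color $c$ and home $u$.

Consider a probe $e=(c,a,t,g)$.
By (P1), the homes of the fillers in $J_e$ are the terms of the sequence $t-1,\,a(t-1),\,a(a(t-1)),\dots$ that are larger than $a$, and this sequence reaches $a$.
If there are $k$ such homes, then their windows receive $3Mk+s_{t-1}[c]-s_a[c]$ jobs in total.
So $M+y_e\in[0,2M]$ jobs of $J_e$ remain, and we assign them to window $t$.
The same telescoping sum, taken from $T$ down to $0$, shows that exactly all free jobs are assigned.
The jobs in window $t$ are released by $\rho_t$ and have total processing time $V_t+p\cdot(s_t-s_{t-1})$.

We fill window $t$ from time $\sigma_t$ on without idle time, treating the probes with end $t$ by increasing size.
For a probe $e$ of color $c$, we first form one batch from $F_0$ and the remaining jobs of $J_e$.
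Then, for $i=1,\dots,\mu_e$, we form one batch $F_{2i-1}\cup F_{2i}$ if $y_e\leq\theta_i$, and two batches $F_{2i-1},F_{2i}$ otherwise.
After the last probe, one more batch takes all other jobs of the window.

By (P2), all setups in the window and all jobs of the previous probes together take less than $p^{(c)}$ time.
A batch of $e$ therefore ends by $\delta_k$ if at most $2M+f_k$ jobs of color $c$ have been processed in the window when it ends.
After $F_k$ this number is $M+y_e+f_k\leq2M+f_k$.
After a merged batch it is $M+y_e+f_{2i-1}+M-\theta_i\leq2M+f_{2i-1}$.
So all these batches are on time.
The window contains $b_t+\sum_eg(y_e)$ batches, so by~\eqref{eq:probe} its last batch ends by $\rho_{t+1}$.
No job of that batch is due earlier.
\end{proof}

\begin{lemma}
\label{lem:backward}
If the instance is feasible, then the probe system has a solution of norm at most $N$.
\end{lemma}
\begin{proof}
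Take a schedule with integral starting times in which all jobs are early.
Separator $t$ occupies exactly $[\rho_t,\sigma_t]$, so every other batch lies in a window.
Let $s_t[c]$ be the number of jobs of color $c$ processed in windows $1,\dots,t$, minus the number of jobs of color $c$ with home in $\{1,\dots,t\}$.
Then $s_0=s_T=0$ and the norm is at most $N$.

Fix a probe $e=(c,a,t,g)$, and let $x$ be the number of jobs of color $c$ with home in $\{a+1,\dots,t-1\}$.
By (P1), each of them is released no earlier than $\rho_{a+1}$, and either lies in $J_e$ or is due by $\rho_t$.
Together with the $M$ jobs of $J_e$ with home $t$, they are processed in windows $a+1,\dots,t$.
Windows $a+1,\dots,t-1$ contain exactly $x-y_e$ jobs of color $c$.
Hence window $t$ contains at least $M+y_e$ jobs of $J_e$.

It follows that, for $k\geq1$, window $t$ completes at least $\max\{0,M+y_e\}+f_k$ jobs of color $c$ by time $\delta_k$.
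By time $\delta_{k-1}$ it can complete at most $2M+f_{k-1}$ of them.
So some batch ends in $(\delta_{k-1},\delta_k]$ whenever $k$ is odd, and whenever $k=2i$ and $y_e>\theta_i$.
In addition, the batch containing $F_0$ ends in $(\sigma_t+p^{(c)},\delta_0]$.
By~\eqref{eq:due} and the remark after it, at least $b_t-1+\sum_eg(y_e)$ batches of window $t$ end before $\rho_{t+1}$.

Either a further batch ends at $\rho_{t+1}$, or the last time unit of the window is idle.
Setups and idle time thus take at least $b_t+\sum_eg(y_e)$ time units.
The jobs take $V_t+p\cdot(s_t-s_{t-1})$ time units, and the window has length $V_t+b_t$.
This is~\eqref{eq:probe}.
\end{proof}

In both applications we use the following fact about digits:
\begin{equation}
\label{eq:digits}
\text{if integers $d_i$ satisfy $|d_i|<U$ and $\textstyle\sum_{i\geq0}d_iU^i=0$, then all $d_i$ are zero.}
\end{equation}

\subsection{Parameter $\#r$}
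We first specialize probe systems to a single sequence of integers.
Let $h\in\{2,3\}$ and $(\epsilon_1,\epsilon_2,\epsilon_3)=(1,-1,1)$.
A \emph{chain} with bound $M_0\geq1$ has $T$ steps.
Step $t$ has a color $c_t\in[h]$, an anchor $a_t\in\{0,\dots,t-1\}$ and a non-decreasing function $g_t\colon\Z\to\Z\cup\{\infty\}$ with $g_t\geq-M_0$.
The arcs $(a_t,t)$ of each color must not cross.
A \emph{solution} consists of integers $z_0,\dots,z_T$ with $z_0=z_T=0$ and
\[
z_t\leq z_{t-1}-g_t\bigl(\epsilon_{c_t}(z_{a_t}-z_{t-1})\bigr)\qquad\text{for all }t\in[T].
\]

\begin{lemma}
\label{lem:chain}
A chain whose functions can be evaluated in polynomial time can be transformed, in time polynomial in $TM_0$, into an instance with $\#p=h$ and $\#r=T$ that is feasible if and only if the chain has a solution.
All numbers in the instance are polynomial in $TM_0$.
\end{lemma}
\begin{proof}
Let $M=2TM_0$.
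Since $g_t\geq-M_0$, every solution has $|z_t|\leq M/2$.
The function values that it uses sum to at most zero, so each of them is less than $M$.
We truncate the arguments of $g_t$ to $[-M,M]$ and replace values above $M$ by $M$.
The same bounds hold for the modified chain, so the solutions do not change.

Now make step $t$ a probe $(c_t,a_t,t,g_t)$.
With $U=2N+1$, choose the sizes
\[
p=(U+1,\,U)\quad\text{if }h=2,\qquad\qquad p=(U+1,\,U^2+U,\,U^2)\quad\text{if }h=3.
\]
Then (P1) and (P2) hold, and $\epsilon=(\epsilon_1,\dots,\epsilon_h)$ satisfies $p\cdot\epsilon=1$.
A solution of the chain gives the solution $s_t=z_t\epsilon$ of norm at most $M/2$.
Conversely, consider a solution of the probe system of norm at most $N$.
We have
\[
p\cdot s_t=s_t[1]+(s_t[1]+s_t[2])U+(s_t[2]+s_t[3])U^2,
\]
where the last term is absent for $h=2$.
By~\eqref{eq:small} and~\eqref{eq:digits} the coefficients of $U$ and $U^2$ vanish.
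So $s_t=z_t\epsilon$ for an integer $z_t$, and these integers solve the chain.
Lemmas~\ref{lem:forward} and~\ref{lem:backward} finish the proof.
\end{proof}

A \emph{binary CSP} has variables $1,\dots,\nu$ with explicitly listed domains, and constraints $uv$ with $u<v$, each listing the allowed pairs of values of $u$ and $v$.
There is at most one constraint per pair.
It is an \emph{$h$-page CSP} if each constraint comes with a page in $[h]$, such that no constraints $uv,u'v'$ on the same page satisfy $u<u'<v<v'$.

\begin{lemma}
\label{lem:pages}
Let $h\in\{2,3\}$.
An $h$-page CSP with $\nu$ variables and $E\geq1$ constraints can be transformed in polynomial time into an instance with $\#p=h$, $\#r=4\nu+E$ and polynomially bounded numbers that is feasible if and only if the CSP is satisfiable.
\end{lemma}
\begin{proof}
Make the domains disjoint subsets of some set $[D]$, and rename each value $i$ to $i+2Di^2$.
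For $i\neq j$, the difference of the new names determines first $i-j$ and then $i+j$.
So we may assume that the domains $D_v$ are subsets of $[C]$, with $C$ polynomially bounded, and that constraint $uv$ reads $x_v-x_u\in Y_{uv}$.
Put $A=4EC$, $\Lambda=200A$ and $M_0=2\Lambda C$.
Define
\[
\kappa_{uv}(y)=k+[\![k\notin Y_{uv}]\!],\qquad\text{where $k$ is the integer in $[-C,C]$ nearest to $y/\Lambda$,}
\]
with ties broken downwards.
This function is non-decreasing and $|\kappa_{uv}|\leq2C$.
Let $\eta_v$ be the number of constraints $uv$ minus the number of constraints $vu$, so that $\sum_v\eta_vx_v=\sum_{uv}(x_v-x_u)$.

\emph{The chain.}
Start at position $o_1=0$.
For $v=1,\dots,\nu$, append the following steps after position $o_v$.
\begin{enumerate}
\item A step of color 1 with anchor $o_v$ and constant function $-M_0$. Call its position $\alpha_v$.
\item A step of color 2 with anchor $o_v$ and function $y\mapsto(\Lambda-\eta_v)x$, where $x$ is the least element of $D_v$ with $2\Lambda x\geq y$. The value is $\infty$ if there is no such element.
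\item For each constraint $uv$ on page 2, by decreasing $u$, a step of color 2 with anchor $\beta_u$ and function $\kappa_{uv}$. Call the position reached $\beta_v$.
\item A step of color 1 with anchor $\alpha_v$ and function $y\mapsto\max\{2y,-M_0\}$.
\item For each constraint $uv$ on a page $c\neq2$, by decreasing $u$, a step of color $c$ with anchor $\gamma_u$ and function $4\kappa_{uv}$. Call the position reached $\gamma_v$.
\item A step of color 2 with anchor $\beta_v$ and function $y\mapsto\max\{\lceil y/2\rceil,-M_0\}$. Call its position $o_{v+1}$.
\end{enumerate}
The intention is that the values at $o_v,\alpha_v,\beta_v,\gamma_v$ are close to $0,\,2\Lambda x_v,\,\Lambda x_v,\,-\Lambda x_v$.

An arc from item 1, 2, 4 or 6 has no endpoint of an arc of its own color strictly inside, so it crosses nothing.
Suppose that the arcs of constraints $uv$ and $u'v'$ of one color cross, the former starting first.
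Then $u<u'<v\leq v'$.
The order of the steps excludes $v=v'$, and the page condition excludes $v<v'$.
So we have defined a chain with $4\nu+E$ steps, and by Lemma~\ref{lem:chain} it remains to show that it is equivalent to the CSP.

\emph{From a solution to an assignment.}
Given a solution, let $x_v$ be the element selected in item 2.
Let $k_{uv}$ be the value that $\kappa_{uv}$ takes in its step.
For fixed $v$, let $k'$ and $k''$ be the sums of these values in items 3 and 5.
There are slacks $\xi_1,\dots,\xi_4\geq0$ with
\begin{equation}
\label{eq:gadget}
\begin{aligned}
z_{\alpha_v}&=z_{o_v}+2\Lambda x_v-\xi_1,&
z_{\beta_v}&=z_{\alpha_v}-(\Lambda-\eta_v)x_v-k'-\xi_2,\\
z_{\gamma_v}&=3z_{\beta_v}-2z_{\alpha_v}-4k''-\xi_3,\qquad&
z_{o_{v+1}}&=(z_{\beta_v}+z_{\gamma_v})/2-\xi_4.
\end{aligned}
\end{equation}
Substituting gives $z_{o_{v+1}}=z_{o_v}+2(\eta_vx_v-k'-k'')-\Xi_v$, where $\Xi_v=\xi_1+2\xi_2+\xi_3/2+\xi_4\geq0$.
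We sum over $v$ and use $z_0=z_T=0$:
\begin{equation}
\label{eq:balance}
\sum_v\Xi_v=2\sum_{uv}(x_v-x_u-k_{uv}).
\end{equation}
Since $\sum_v|\eta_v|x_v+\sum_{uv}|k_{uv}|\leq A$, we get $\sum_v\Xi_v\leq2A$.
This yields, in turn:
\begin{itemize}
\item $|z_{o_v}|\leq4A$ and $|z_{\alpha_v}-2\Lambda x_v|\leq6A$;
\item $|z_t-\Lambda x_v|\leq8A$ for $\alpha_v<t\leq\beta_v$;
\item $|z_t+\Lambda x_v|\leq3\cdot8A+2\cdot6A+4A+4A=44A$ for $\beta_v<t\leq\gamma_v$.
\end{itemize}
The argument of $\kappa_{uv}$ is $z_{t-1}-z_{\beta_u}$ in item 3 and $z_{\gamma_u}-z_{t-1}$ in item 5.
In both cases it is within $88A<\Lambda/2$ of $\Lambda(x_v-x_u)$.
Hence $k_{uv}=x_v-x_u+[\![x_v-x_u\notin Y_{uv}]\!]$.
The left side of~\eqref{eq:balance} is non-negative, so no constraint is violated.

\emph{From an assignment to a solution.}
Given a satisfying assignment, put $k_{uv}=x_v-x_u$.
Define $z$ from $z_0=0$ by~\eqref{eq:gadget} with all slacks zero, subtracting the terms of $k'$ and $4k''$ one per step.
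These values are integers, because $z_{\gamma_v}-z_{\beta_v}$ is even, and $z_T=0$.
The three estimates above hold again, so each $\kappa_{uv}$ does take the value $k_{uv}$.
They also show that the term $-M_0$ is not the maximum in items 4 and 6.
Item 1 is satisfied as $2\Lambda x_v\leq M_0$, and item 2 selects $x_v$.
So $z$ is a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(i)]
A binary CSP whose constraint graph is the $k\times k$ grid is a 2-page CSP.
Indeed, list the variables row by row in alternating directions.
A horizontal constraint then joins consecutive variables and fits on either page.
The constraints between rows $i$ and $i+1$ are nested, and we choose their page by the parity of $i$.
This class of CSPs contains {\sc Grid Tiling}, which is $\W$-hard for parameter $k$~\cite[Section~14.4.1]{Cygan}.
Lemma~\ref{lem:pages} gives an equivalent instance with $\#p=2$ and $\#r\leq6k^2$.
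\end{proof}

\subsection{Parameter $\#p$}
With more colors, a single window can check many conditions.
A \emph{linear system} with bound $H\geq1$ has \emph{nodes} $1,\dots,\nu$, an unknown $z_t\in\Z^k$ for each node $t$, and linear forms $\varphi_1,\dots,\varphi_h$ on $\Z^k$ with integer coefficients in $[-H,H]$.
A form may occur several times in this list.
Set $z_0=0$.
A constraint $(i,a,t,Y)$, with $0\leq a<t\leq\nu$ and $Y\subseteq[-H,H]$, demands
\[
\varphi_i(z_t)-\varphi_i(z_a)\in Y.
\]
For each $i$, one of the following must hold.
Either $\varphi_i$ is \emph{unary}, meaning that its constraints have $a=0$ and distinct $t$, or the pairs $(a,t)$ of its constraints form a non-crossing matching.
The first $k$ forms are the coordinates; they are unary and constrained at every node.

\begin{lemma}
\label{lem:linear}
A linear system can be transformed, in time polynomial in $H$, $h$ and $\nu$, into an instance with $\#p\leq2h+k+1$ and $\#r=\nu+1$ that is feasible if and only if the system has a solution.
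The instance comes from a probe system with $T=\nu+1$ in which no probe has end~$1$.
\end{lemma}
\begin{proof}
Let $\varphi_{h+i}=-\varphi_i$ for $i\in[h]$, and let $\varphi_{2h+1}$ be the sum of all coordinates.
Put $P=2h+k+1$, $T=\nu+1$, $M=2kH^2+2$ and $U=2N^2$.
Each color $i\in[2h+1]$ has size $U^i$.
For $j\in[k]$ there is a further color $j^*$ of size $\sum_{i=1}^{2h+1}\varphi_i(\mathbf e_j)U^i$, where $\mathbf e_j$ is the $j$th unit vector.
This size is positive because its leading coefficient is $1$.

Let $\chi$ truncate its argument to $[-H-1,H+1]$.
For a constraint $(i,a,t,Y)$ we create the probes
\[
(i,\,a,\,t+1,\,\chi)\qquad\text{and}\qquad(h+i,\,a,\,t+1,\,y\mapsto\chi(y)+[\![y\notin Y]\!]).
\]
Both functions are non-decreasing, and (P1) and (P2) hold.
Call $s_t$ the \emph{lift} of $z_t$ if $s_t[j^*]=-z_t[j]$ and $s_t[i]=\varphi_i(z_t)$ for all $j$ and $i$.
Lifts satisfy $p\cdot s_t=0$.
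On lifts, the two probes have the arguments $-y$ and $y$, where $y=\varphi_i(z_t)-\varphi_i(z_a)$, so their values add up to $[\![y\notin Y]\!]$.
Thus the lifts of $z_0,\dots,z_\nu$ and $z_T=0$ satisfy~\eqref{eq:probe} if and only if all constraints hold.
In that case their norm is at most $kH^2\leq M/2$.

Conversely, take any solution of the probe system of norm at most $N$, and define $z_t[j]=-s_t[j^*]$.
Then $p\cdot s_t=\sum_i(s_t[i]-\varphi_i(z_t))U^i$, and the coefficients have absolute value at most $N+kHN<U$.
By~\eqref{eq:small} and~\eqref{eq:digits} they vanish, so $s_t$ is the lift of $z_t$.
Lemmas~\ref{lem:forward} and~\ref{lem:backward} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(ii)]
We reduce from {\sc Multicolored Clique}~\cite{Cygan}, with $k$ color classes numbered $0,\dots,D-1$ each.
Use one node, with unknown $z\in\{0,\dots,D-1\}^k$.
For $i<j$, constrain the form $z[i]+Dz[j]$ to the set of all numbers $u+Dv$ such that vertex $u$ of class $i$ is adjacent to vertex $v$ of class $j$.
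The solutions are exactly the multicolored cliques, and $H=D^2$ is a valid bound.
Lemma~\ref{lem:linear} gives an instance with $\#r=2$ and $\#p=O(k^2)$.
\end{proof}

\section{The standard batch model}
\label{sec:standard}
When there are two windows, the first one can be replaced by the set of tardy jobs.

\begin{lemma}
\label{lem:norelease}
Consider the instance of Section~\ref{sec:construction} for a probe system with $P$ colors, $T=2$ and no probe with end $1$.
It can be transformed in polynomial time into an instance of $\batch$ with $\#p\leq P$ and $\#w\leq P+1$ whose optimum is at most $V_1$ if and only if the given instance is feasible.
\end{lemma}
\begin{proof}
Let $J$ be the set of all jobs except the separators, and let $J_0\subseteq J$ consist of those with release date $0$.
Window 1 has length $V_1+1$, and every job of $J$ is due after $\sigma_2$.
So window 1 can hold a set $X\subseteq J$ if and only if $X\subseteq J_0$ and $\sum_{j\in X}p_j\leq V_1$.
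The instance is feasible if and only if, for some such $X$, all jobs of $J\setminus X$ can be early in a schedule that begins at time $\sigma_2$.

Keep the jobs of $J$, release them all at time $0$, and subtract $\sigma_2$ from their due dates.
Set $w_j=p_j$ for $j\in J_0$, and $w_j=V_1+1$ otherwise.
The sets $X$ that fit into window 1 are now exactly the sets of weight at most $V_1$.
\end{proof}

Lemma~\ref{lem:norelease} applies to the instance in the proof of Theorem~\ref{thm:hard}(ii).
This proves Theorem~\ref{thm:hard}(iii).

\section{Lower bounds on the exponent}
\label{sec:exponent}
We now prove Theorem~\ref{thm:sat} and Corollary~\ref{cor:sh}.
We turn the formula into a crossword, and then distribute the crossword over the windows so that each window handles about as many words as there are processing times.

\subsection{Crosswords}
A \emph{$(K,\beta)$-crossword} gives, for each row and each column of a $K\times K$ matrix with $\beta$-bit entries, a list of allowed contents.
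It is \emph{solvable} if some matrix respects all $2K$ lists.

\begin{lemma}
\label{lem:crossword}
Given $K$ and a 3-CNF formula with $m$ clauses, one can construct in time $2^{O(\beta K)}$ a $(K,\beta)$-crossword with $\beta=\Theta(m/K^2+K^3)$ that is solvable if and only if the formula is satisfiable.
\end{lemma}
\begin{proof}
By the usual copying of variables, we may assume that there are $O(m)$ clauses and that each variable occurs in at most three of them.
Split the variables evenly into $K$ groups.
The \emph{type} of a clause is the set of groups that it meets; there are at most $K^3$ types.
Deal the clauses of each type evenly to $K$ columns.
Each group meets $O(m/K+1)$ clauses, so each column has $O(m/K^2+K^3)$ clauses that meet a given group.
Entry $(i,j)$ has one bit for each occurrence of a variable of group $i$ in a clause of column $j$, and is padded to length $\beta$.
A row is allowed if the occurrences of each variable agree.
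A column is allowed if all its clauses are satisfied.
\end{proof}

\subsection{A routing network}
Let $q\geq2$ and $W\geq1$ be powers of two, $K=qW$ and $L=\lceil\log_qW\rceil$.
Then $W$ divides $q^L$, and $q^L$ divides $K$.
The network has nodes $(l,u)$ for $0\leq l\leq L$ and $u\in\Z_W$; we call $l$ the \emph{layer}.
Each node has $q$ input ports and $q$ output ports, both numbered from $0$.
For $l<L$, output $b$ of node $(l,u)$ is \emph{linked} to input $b$ of node $(l+1,u+bq^l)$.
Number the rows and columns of a $(K,\beta)$-crossword from $0$.
Row $i$ is attached to input $\lfloor i/W\rfloor$ of node $(0,i\bmod W)$, and column $j$ to output $\lfloor j/W\rfloor$ of node $(L,j\bmod W)$.

We route the matrix position $(i,j)$ as follows.
Write $(j-i)\bmod q^L=\sum_{l=1}^Lb_lq^{l-1}$ with $0\leq b_l<q$.
The route enters at the port of row $i$ and leaves each layer $l<L$ through output $b_{l+1}$.
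It arrives at node $(L,j\bmod W)$ and leaves through the port of column $j$.

\begin{lemma}
\label{lem:route}
For each node, each input and each output of that node, exactly $W$ routes use this input and this output.
\end{lemma}
\begin{proof}
The claim is clear for $L=0$.
Otherwise choose $(i,j)$ uniformly at random.
The vector $(b_1,\dots,b_L)$ is uniform, independent of $i$, and also independent of $j$.
In layer $0$, the node and input correspond bijectively to $i$, and the output is $b_1$.
In layer $L$, the node and output correspond bijectively to $j$, and the input is $b_L$.
In any other layer $l$ the ports are $b_l$ and $b_{l+1}$, and the node is uniform once all digits are fixed.
So in each layer the $K^2$ routes are spread evenly over $Wq^2$ triples.
\end{proof}

A \emph{filling} of a node gives an entry to each position routed through it.
We regard it as a $q\times q$ table of \emph{cells}, one for each input and output.
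By Lemma~\ref{lem:route}, a cell is an integer in $[0,\Sigma)$ with $\Sigma=2^{\beta W}$, and each port carries $K$ entries.
The crossword is solvable if and only if the nodes can be filled so that linked ports agree and the ports of rows and columns respect their lists.

Order the nodes layer by layer, with $u$ increasing in even layers and decreasing in odd layers.
Put the inputs of layer $l$ on \emph{side} $l\bmod2$ and its outputs on the other side.
Linked ports then have the same side and the same number.
Classify the links by their side, their number $b$, and whether $u+(bq^l\bmod W)<W$.
The links of one class that leave one layer are nested, and those that leave different layers lie in disjoint ranges of the order.
So the links form $4q$ non-crossing matchings.

\begin{lemma}
\label{lem:network}
Let $\beta\geq K^3$.
A $(K,\beta)$-crossword can be transformed in time $2^{O(\beta K)}$ into an equivalent linear system with $W(L+1)$ nodes, $k=4q$ coordinates, $h=11q$ forms and bound $H=2^{O(\beta K)}$.
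\end{lemma}
\begin{proof}
The difficulty is to compare the $q^2$ cells of a node using only $O(q)$ forms.
We do this by Chinese remaindering.
The numbers $\pi_c=1+(c+1)\,q!\,\Sigma$ for $0\leq c<q$ are pairwise coprime, and their product $Q$ lies between $2^{\beta K}$ and $2^{O(\beta K)}$.
Let $e_c\in[0,Q)$ be congruent to $1$ modulo $\pi_c$ and to $0$ modulo the other moduli.
Indices are taken modulo $q$.

Port $b$ on side $\varsigma$ has two coordinates, $x_{\varsigma,b}\in[0,Q)$ and $y_{\varsigma,b}\in[0,2^{\beta K})$.
Both encode its $K$ entries.
The number $y_{\varsigma,b}$ lists them in lexicographic order of their positions.
The number $x_{\varsigma,b}$ is congruent, modulo $\pi_{a+b}$ and for every $a$, to the cell shared with port $a$ of the opposite side.
Besides the $4q$ coordinates we use three kinds of forms.
\begin{itemize}
\item The $2q$ unary forms $x_{\varsigma,b}+Qy_{\varsigma,b}$.
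Their constraints say that the two coordinates encode the same entries, and that these respect the list if a row or column is attached to the port.
\item The $q$ unary forms $x_{1,b}-\sum_ae_{a+b}x_{0,a}$, constrained to be multiples of $Q$.
Modulo $\pi_{a+b}$ this says $x_{1,b}\equiv x_{0,a}$.
So these constraints hold if and only if every cell has the same value at its two ports.
\item One form for each of the $4q$ classes of links, namely the coordinate $y_{\varsigma,b}$ of that class.
Each link gives a constraint with $Y=\{0\}$.
\end{itemize}
The solutions correspond to the fillings in which linked ports agree and the lists are respected.
All values are bounded by $H=qQ^2$.
\end{proof}

\subsection{Proofs of the lower bounds}
For few processing times we use Kannan's unraveling~\cite{Kannan}, as presented in~\cite{DSW}.

\begin{lemma}[\cite{Kannan}]
\label{lem:unravel}
An $h$-page CSP with $\nu$ variables and $E$ constraints is equivalent to a 3-page CSP with $h\nu$ variables, $E+(h-1)\nu$ constraints and the same domains.
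\end{lemma}
\begin{proof}
Write down $h$ copies of the sequence of variables in alternating directions.
Impose the constraints of page $i$ inside copy $i$, all on page 1.
Join copies $i$ and $i+1$ by nested equality constraints, on page 2 for odd $i$ and on page 3 for even $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sat}]
Whenever $\lambda=\lambda(P,R)$ is bounded by an absolute constant, we may solve the formula by brute force and output a one-job instance.
Otherwise we choose $K$ with $K=\Omega(\lambda)$ and $K\leq PR$, apply Lemma~\ref{lem:crossword} with $\beta\geq K^3$, and transform the crossword in time $2^{O(\beta K)}$.
This is within the claimed bound, since $\beta K=O(m/K+K^4)$.

\emph{Case $P=2$.}
Let $K=\lfloor\sqrt{R/6}\rfloor$.
Form a CSP on the $K\times K$ grid in which variable $(i,j)$ chooses an allowed row $i$ and an allowed column $j$ that agree in position $(i,j)$.
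Horizontal neighbors must choose the same row, and vertical neighbors the same column.
As in the proof of Theorem~\ref{thm:hard}(i), we obtain an instance with $\#p=2$ and $\#r\leq6K^2\leq R$.

\emph{Case $3\leq P<54$.}
Use the network with $q=2$.
Its nodes are the variables of an 8-page CSP.
The values of a node are its at most $2^{2\beta K}$ fillings that respect the lists, and the links are the constraints.
Lemmas~\ref{lem:unravel} and~\ref{lem:pages} give an instance with $\#p=3$ and $\#r=O(W(L+1))$.
The largest power of two $W$ for which $\#r\leq R$ satisfies $W=\Omega(R/\log R)=\Omega(\lambda)$.

\emph{Case $P\geq54$.}
Let $q$ be the largest power of two with $27q\leq P$.
Then $q>P/54$ and $\log q\geq(\log P)/7$.
Let $W$ be the largest power of two with $W(L+1)\leq R-1$; note that $W=1$ qualifies.
By maximality $W=\Omega(R/\lceil\log_PR\rceil)$, so $K=qW=\Omega(\lambda)$.
Lemmas~\ref{lem:network} and~\ref{lem:linear} give an instance with $\#p\leq26q+1\leq P$ and $\#r\leq R$.

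For the second statement of the theorem we may assume $P\geq54$.
We take $R=2$ in the last case, so that the network is a single node.
Lemma~\ref{lem:norelease} then gives an instance of $\batch$ with $\#p,\#w\leq26q+2\leq P$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sh}]
We apply Theorem~\ref{thm:sat} with $(P,R)=(2,k)$ for (i), with $(P,R)=(\lfloor3k^a\rfloor,\lfloor2k^b\rfloor)$ for (ii), and in its second form with $(P,R)=(k,2)$ for (iii).
In each case $\lambda$ grows polynomially with $k$, and the supposed algorithm has exponent $O(\lambda k^{-\varepsilon}\log k)$.
Let $k=\lceil m^\delta\rceil$, where $\delta>0$ is so small that $(PR)^5=O(m)$.
The construction then takes time $2^{O(m/\lambda)}$, and the algorithm takes time $2^{O(mk^{-\varepsilon}\log k)}$.
Both are $2^{O(m^{1-\varepsilon'})}$ for some $\varepsilon'>0$.
\end{proof}

\section{XP algorithms}
\label{sec:xp}
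In this section we prove Theorem~\ref{thm:alg}.
Tardy jobs can be placed at the end, so we schedule only the early jobs and maximize their weight.
Let $P=\#p$, $R=\#r$ and $n\geq2$.
Jobs with equal processing time form a \emph{class}, and the classes are numbered $1,\dots,P$.
Number the jobs so that $d_1\leq\dots\leq d_n$.
Let $\rho_1<\dots<\rho_R$ be the release dates, and define $\ell_j$ by $r_j=\rho_{\ell_j}$.

\subsection{Schedules as runs of a stack machine}
Divide the batches of a schedule into $R$ consecutive, possibly empty \emph{phases}, such that each batch of phase $\ell$ starts no earlier than $\rho_\ell$ and contains only jobs $j$ with $\ell_j\leq\ell$.
This is always possible: give each batch the largest $\ell$ such that $\rho_\ell$ is at most its starting time.
Let $\ph(j)$ be the phase of an early job $j$.
Part (b) of the next lemma is the due date rule of Hochbaum and Landy~\cite{HL}, applied inside a phase.

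\begin{lemma}
\label{lem:normal}
Some optimal schedule has a division into phases with the following properties.
\begin{itemize}
\item[(a)] If $i<j$ are early jobs of the same class and $\ell_i\leq\ph(j)$, then $\ph(i)\leq\ph(j)$.
\item[(b)] If $i<j$ are in the same phase, then the batch of $i$ is not later than the batch of $j$.
\item[(c)] Each phase $\ell$ runs without idle time, beginning at $\rho_\ell$ or at the end of the previous batch, whichever is later.
\end{itemize}
\end{lemma}
\begin{proof}
If $i,j$ violate (a), exchange them.
Release dates are respected, job $i$ completes earlier, and job $j$ completes by $d_i\leq d_j$.
The sum $\sum_jj\cdot\ph(j)$ increases, so finitely many exchanges establish (a).
Shifting batches to the left establishes (c).
If $i,j$ violate (b), move $j$ into the batch of $i$, delete its old batch if it is now empty, and restore (c).
No other job is delayed, $j$ completes by $d_i$, and no job changes its phase.
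Jobs only move to later batches, so this process ends too.
\end{proof}

Our machine scans the list of jobs once in each phase.
Its \emph{state} $(\ell,j,\tau,f,Z)$ consists of the phase $\ell$, a cursor $j\in\{0,\dots,n\}$, the current time $\tau$, the first job $f$ of the current batch ($f=0$ if the phase has no batch yet), and a set $Z$ of \emph{closed} classes.
The other classes are \emph{open}.
Each class has a stack of pairs.
A pair $(\ell',\theta)$ records that the class was scanned up to job $\theta$ in phase $\ell'$.
Initially the state is $(1,0,\rho_1,0,\emptyset)$, and each stack holds only $(0,n+1)$.
A \emph{run} is a sequence of the following moves.
\begin{itemize}
\item \emph{Skip.} If $j<n$, increase $j$ by one.
\item \emph{Schedule.} Let $i=j+1\leq n$ be a job whose class is open and has a top pair $(\ell',\theta)$ with $\ell'<\ell_i\leq\ell$.
Either start a new batch, adding $\Delta+p_i$ to $\tau$ and setting $f=i$, or, if $f\neq0$, extend the current batch by adding $p_i$ to $\tau$.
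Afterwards $\tau\leq d_f$ must hold.
Set $j=i$ and gain $w_i$.
\item \emph{Pop.} If an open class has a top pair $(\ell',\theta)$ with $\theta\leq j$, remove that pair.
\item \emph{Push.} Close an open class and push $(\ell,j)$ onto its stack.
\item \emph{Advance.} If all classes are closed and $\ell<R$, go to the state $(\ell+1,0,\max\{\tau,\rho_{\ell+1}\},0,\emptyset)$.
\end{itemize}

\begin{lemma}
\label{lem:runs}
No run schedules a job twice.
The largest gain of a run equals the largest weight of early jobs in a schedule, and it is attained by a run that ends with a push.
\end{lemma}
\begin{proof}
Every move preserves the following invariant for each job $i$ that has been scheduled:
either its class is open and $i\leq j$, or its stack contains a pair $(\ell',\theta)$ with $\ell'\geq\ell_i$ and $\theta\geq i$.
Indeed, a pop can only turn the second alternative into the first, a push turns the first into the second, and only the second is present when the machine advances.
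The first components of the pairs increase towards the top of a stack.
So if $i=j+1$ has been scheduled before, the top pair of its class has $\ell'\geq\ell_i$, and $i$ cannot be scheduled again.
It follows that every run describes a schedule in which the scheduled jobs are early.

Conversely, take a schedule as in Lemma~\ref{lem:normal}.
Let $\theta_{c,\ell}$ be the largest job of class $c$ in phase $\ell$, or $0$ if there is none.
In phase $\ell$ and at cursor $j$, first pop as long as possible, and then close each open class $c$ with $\theta_{c,\ell}=j$.
If all classes are closed, advance, or stop if $\ell=R$.
Otherwise schedule $i=j+1$ in its batch if it belongs to phase $\ell$, and skip it if not.
We must check that scheduling $i$ is allowed.
Its class is open, and the top pair $(\ell',\theta)$ has $\theta\geq i$.
If this is the initial pair, then $\ell'=0<\ell_i$.
If not, then $\theta>i$ is a job of the same class in phase $\ell'<\ell$, and property (a) gives $\ell'<\ell_i$.
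By (b) and (c), the run reproduces the schedule.
\end{proof}

\begin{lemma}
\label{lem:general}
Problem $\batchr$ can be solved in time $n^{O(PR)}$.
\end{lemma}
\begin{proof}
The time $\tau$ is always a release date plus at most $n$ setups and the processing times of at most $n$ jobs.
So it lies in a set of at most $R(n+1)^{P+1}$ values, and there are $n^{O(P)}$ states.
Apart from its initial pair, a stack holds at most one pair per phase, so it has at most $(n+2)^R$ possible contents.
The states and stack contents, with the moves as arcs, form an acyclic graph of size $n^{O(PR)}$.
By Lemma~\ref{lem:runs} it suffices to find a path of largest gain in this graph.
\end{proof}

\subsection{Two processing times}
\label{sec:two}
For $P=2$ we avoid storing the stacks, and assemble a run from small pieces instead.

\begin{lemma}
\label{lem:two}
For $P=2$, problem $\batchr$ can be solved in time $n^{O(\sqrt R)}$.
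\end{lemma}
\begin{proof}
A run has at most $2PR=4R$ pushes and pops.
We try every value $m\leq4R$ for their number.
Cut a run that ends with a push into segments $1,\dots,m$, each ending with its only stack operation.
Stamp each stack entry with the number of the segment that pushed it, and the initial entries with $0$.
A \emph{view} consists of a state and the stamped top entries of both stacks.
There are $n^{O(1)}$ views.
Skipping, scheduling and advancing depend only on the view and leave the stacks unchanged.
So for any two views we can compute, in polynomial time, the largest gain of a sequence of these moves leading from one to the other.

\emph{Tiles.}
A \emph{tile} for position $t\in[m]$ consists of views $v,v',v''$ and a stack operation.
We require that $v'$ can be reached from $v$ without stack operations, and that the operation, performed in segment $t$, leads from $v'$ to $v''$.
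After a pop, the new top entry in $v''$ may be arbitrary.
For $t=1$, the view $v$ must be the initial one.
A tile with a push may also name a position $t'>t$ at which the entry will be popped.
The \emph{gain} of the tile is the largest gain from $v$ to $v'$.
The tile carries up to three \emph{links}, each of which is a labeled pair of positions:
\begin{itemize}
\item $\{t-1,t\}$ with label $v$ if $t>1$, and $\{t,t+1\}$ with label $v''$ if $t<m$;
\item for a push that names $t'$, the pair $\{t,t'\}$, labeled with the class and its top entry in $v'$;
\item for a pop of an entry with stamp $t'$, the pair $\{t',t\}$, labeled with the class and its top entry in $v''$.
\end{itemize}
A \emph{tiling} chooses one tile for each position, such that every link of a chosen tile is also carried by the tile chosen at its other end.
Every run with $m$ segments gives a tiling of at least the same gain.
Conversely, a tiling gives a run of the same gain.
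To see this, check by induction on $t$ that its views are the true ones.
The only case to consider is a pop, and there the link ensures that the new top entry is the one that was on top before the matching push.

\emph{Small boundaries.}
The links of the tiling obtained from a run form the path $1,\dots,m$ and two non-crossing matchings, one for each stack.
Drawing the matchings on opposite sides of the path shows that this graph is planar, and its degree is at most three.
By the planar separator theorem~\cite{LT}, any set of $x$ positions, with $x$ above some constant, can be split into two parts of size at most $3x/4$ with $O(\sqrt x)$ links between them.
Split $[m]$ recursively in this way, and split small sets arbitrarily, until only single positions remain.
Summing a geometric series shows that each set in the recursion is left by at most $b=O(\sqrt m)$ links.

\emph{The dynamic program.}
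The table is indexed by pairs $(X,F)$, where $X\subseteq[m]$ is a union of at most $b+1$ intervals and $F$ is a set of at most $b$ links leaving $X$.
There are $n^{O(b)}$ such pairs.
An entry stores the largest gain found for a choice of tiles on $X$ that agree on all links inside $X$ and whose links leaving $X$ are exactly $F$.
We start with single tiles and proceed by increasing $|X|$.
Two entries $(X_1,F_1)$ and $(X_2,F_2)$ are combined if $X_1$ and $X_2$ are disjoint and $F_1$ and $F_2$ contain the same links between $X_1$ and $X_2$.
These links are discarded, the gains are added, and the result is kept if it has a valid index.
This takes time $n^{O(b)}$ in total.

The entry $([m],\emptyset)$, if present, is the gain of a tiling.
A set of positions that is left by at most $b$ links of the path is a union of at most $b+1$ intervals.
So every set in the recursion for an optimal run has a valid index, and for the right $m$ the entry $([m],\emptyset)$ is the optimum.
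\end{proof}

Lemmas~\ref{lem:general} and~\ref{lem:two}, together with $R\leq n$, prove Theorem~\ref{thm:alg}.

\section{Discussion and Open Problems}
\label{sec:discussion}
The parameterized complexity of $\batchr$ is now known for every combination of $\#p$, $\#w$, $\#r$ and $\#d$.
Under the Satisfiability Hypothesis, the exponents of Theorem~\ref{thm:alg} are optimal up to subpolynomial factors.
We have not determined them up to constant factors.
In particular, Theorem~\ref{thm:sat} loses a factor $\lceil\log_PR\rceil$ for $P\geq3$.

For fixed $P$ and unit weights, what remains is a question about constraint satisfaction only.
Add the number of scheduled jobs to the state in Section~\ref{sec:two}, and guess the sequence of stack operations in one of $2^{O(R)}$ ways.
The tilings of a given gain are then the solutions of a $P$-page CSP with $O(R)$ variables and constraints, and with domains of polynomial size.
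By Lemmas~\ref{lem:pages} and~\ref{lem:unravel}, for each fixed $P\geq2$ the scheduling problem and $\min\{P,3\}$-page CSP therefore reduce to each other, with $R$ and the number of variables and constraints changing only by constant factors.

We leave open whether the running time $2^{O(\sqrt n\log n)}$ for two processing times is close to optimal, since our reduction creates too many jobs to show this.
The question from~\cite{HMO} on the number of tardy jobs with bounded batch sizes is also not addressed by our results.

\end{document}
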